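\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Localization and new scattering channels\\ at a corner junction of periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the operator $-\Delta+q$ in $L^2(\R^2)$, where $q$ is periodic in a wedge and constant outside. A one-dimensional junction has the absolutely continuous spectrum of its two media and no embedded eigenvalues. We show that this picture breaks down at a corner. For an explicit class of layered crystals we prove:
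i) Asymptotic completeness fails. There is absolutely continuous spectrum of infinite multiplicity at energies where no bulk or surface channel is open.
ii) For almost every value of the exterior constant, the bulk spectrum contains a set of positive measure which carries only point spectrum. Local impurities create embedded eigenvalues in this set.
For tight-binding crystals in a quadrant we find an exact conservation law. It gives iii) intervals of dense point spectrum with dynamical localization inside the bulk band, and iv) dense point spectrum in the continuum of three lattice particles with only a hard-core repulsion.
\end{abstract}

\section{Introduction}

We consider the Schr\"odinger operator $T=-\Delta+q$ in $L^2(\R^2)$, where
\begin{equation}\label{q}
q(x,y)=\begin{cases}p(y)&\text{if }(x,y)\in\Omega,\\ s&\text{if }(x,y)\notin\Omega,\end{cases}
\qquad \Omega=\{|x|<ay\}.
\end{equation}
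Here $p$ is real, bounded and $1$-periodic, $a>0$ and $s\in\R$. For $a=1$ a rotation turns $\Omega$ into a quadrant, and $q$ becomes a doubly periodic potential in this quadrant joined to a constant outside. Thus $T$ is a two-dimensional version of the half-solid.

For a junction of two one-dimensional periodic operators $H_1,H_2$, Korotyaev [K] proved that the absolutely continuous spectrum is $\sigma(H_1)\cup\sigma(H_2)$ and that the rest of the spectrum consists of at most two eigenvalues in each gap. He named junctions in higher dimensions as a further problem. At a flat interface, surface waves appear as an additional channel [DS]. The natural expectation for a wedge is therefore the following. The bulk bands remain absolutely continuous, and each state of the continuous spectrum ends up as a free wave in one of the two media or as a surface wave on one of the two faces.

We show that both parts of this expectation are false. Our results are:

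\smallskip
{\it
\noindent i) $T$ has infinitely many scattering channels of a new kind, in which the particle is reflected by the two faces infinitely often;

\noindent ii) on a set of energies of positive measure inside the bulk spectrum, $T$ and all its compactly supported perturbations have no continuous spectrum;

\noindent iii) for tight-binding crystals in a quadrant, the spectrum is dense pure point on the set of energies at which all group velocities point across the quadrant;

\noindent iv) three hard-core particles on $\Z$, a light one between two heavy ones, stay bound on a whole interval of their continuum.
}
\smallskip

Here is the idea of the proofs. At certain energies every Bloch wave crosses the wedge, and each face reflects it totally into a single Bloch wave. The change of quasimomentum at a reflection is a diffeomorphism $f$ of the circle. An attracting fixed point of $f$ produces the new channels. If the rotation number of $f$ is Diophantine, a small divisor argument shows that every polynomially bounded solution decays. On the lattice we use a different tool: the square of a discrete angular momentum is conserved, and it controls the distance from the corner.

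Surface states go back to Tamm [Ta], and the scattering theory of flat interfaces to Davies and Simon [DS]. For flat periodic defects, absence of eigenvalues or absolute continuity was proved by Filonov and Klopp [FK], Hoang and Radosz [HR] and Filonov [F]. Korotyaev and M{\o}ller [KM] studied crystals with corners and constructed eigenvalues in the gaps. Our results concern the interior of the bands, and we know of no earlier result of the types i)--iv).

Several ideas come from other subjects. The alternative between attractors and quasi-periodic motion for a reflection map is known for internal waves in a stratified fluid; see Maas and Lam [ML], Colin de Verdi\`ere and Saint-Raymond [CS], Dyatlov, Wang and Zworski [DWZ], and Colin de Verdi\`ere and Li [CL]. Our use of conormal solutions and of a cohomological equation is modelled on these works. Closed rays at corners of photonic crystals were proposed by Notomi [N]. The integrability of the reflection map for nearest and diagonal hopping is classical for random walks in a quadrant [FIM].

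\section{Main results}

Let $H=-d^2/dy^2+p$ be the Hill operator. We denote its first band by $\sigma_1=[\alpha_0^+,\alpha_1^-]$ and its first gap by $\gamma_1=(\alpha_1^-,\alpha_1^+)$. Throughout we assume that for some integer $n\ge1$
\begin{equation}\label{cond}
(1+a^2)|\sigma_1|<\xi^2<|\gamma_1|,\quad \xi=\frac{\pi n}a,
\qquad s>s_0=\max\{\sup p,\alpha_1^+\}.
\end{equation}
One always has $|\sigma_1|\le\pi^2$, see \eqref{var}. So for each $a$ the condition on $p$ holds once the first gap is long enough. For the quadrant, $a=1$, it suffices that $|\gamma_1|>4\pi^2$.

Let $\lambda(\theta)$ be the first band function. It is even, $2\pi$-periodic and real analytic, and $\lambda'>0$ on $(0,\pi)$. Let $\psi_\theta$ be the Bloch function:
\[
H\psi_\theta=\lambda(\theta)\psi_\theta,\qquad \psi_\theta(y+1)=e^{i\theta}\psi_\theta(y),\qquad \int_0^1|\psi_\theta|^2dy=1.
\]
For $|\theta|<\pi$ it has no zeros. We fix its phase by $\psi_\theta(y_*)>0$, where $y_*$ is not a zero of $\psi_\pi$. Then $\psi_\theta$ is analytic and $2\pi$-periodic in $\theta$, and $\psi_{-\theta}=\overline{\psi_\theta}$. Define the intervals
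\[
J=(\alpha_1^-+a^2|\sigma_1|,\ \alpha_1^+),\qquad J_n=(\xi^2+\alpha_0^+,\ \xi^2+\alpha_1^-).
\]
By \eqref{cond}, $\overline{J_n}\subset J$. The bulk operator $T_0=-\Delta+p(y)$ has the purely absolutely continuous spectrum $[\alpha_0^+,\infty)$. Since $\Omega$ contains arbitrarily large discs, this half-line lies in the essential spectrum of $T$. It contains $J$ in its interior.

Let $T_+$ be the half-solid whose potential is $p(y)$ for $x<ay$ and $s$ for $x>ay$. It describes the right face, and its mirror image describes the left face. It commutes with the translation by $(a,1)$, and we denote its Floquet fibers by $T_+(k)$. Surface waves are eigenfunctions of these fibers.

Below, $V$ is any real bounded potential with compact support, possibly zero. For $\vt\in(0,\pi)$ put
\begin{equation}\label{nu}
E(\vt)=\xi^2+\lambda(\vt),\qquad \nu=\frac{\lambda'(\vt)}{2\xi},\qquad \kappa=\frac{1-a\nu}{1+a\nu}.
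\end{equation}
Lemma \ref{Lmap} shows that $0<\kappa<1$.

\begin{theorem}\label{T1}
i) No bulk or surface channel is open in $J$. Namely, $\1_\Omega e^{-itT_0}\1_J(T_0)\to0$ strongly as $t\to\pm\infty$, the operator $-\Delta+s$ has no spectrum in $J$, and no fiber $T_+(k)$ has an eigenvalue in $J$.

\noindent ii) There are isometries $W_m:L^2(0,\pi)\to L^2(\R^2)$, $m\in\Z$, with mutually orthogonal ranges, such that
$(T+V)W_m=W_mE(\cdot)$.
Hence $T+V$ has absolutely continuous spectrum of infinite multiplicity on $J_n$, and asymptotic completeness fails.

\noindent iii) Let $\Theta\subset(0,\pi)$ be an open interval on which $\lambda''\ne0$, and let $b\in C_0^\infty(\Theta)$. Then, up to $o(1)$ in $L^2(\R^2)$ as $t\to+\infty$, the function $e^{-it(T+V)}W_mb$ equals
\begin{equation}\label{asy}
\1_\Omega\,\Big(\frac{\nu}{2t\,|\lambda''\log\kappa|}\Big)^{1/2}
e^{-itE(\vt)-\frac{i\pi}4\operatorname{sign}\lambda''}\,b(\vt)\,\psi_\vt(y)
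\sum_\pm\frac{e^{\pm i\xi x}}{(y\mp\nu x)^{z_m}}.
\end{equation}
Here $\vt\in\Theta$ is defined by $\lambda'(\vt)=y/t$, and the expression is zero if there is no such $\vt$. The exponent $z_m(\vt)$ is given by \eqref{z} and has real part $\frac12$.
\end{theorem}

\noindent{\it Remark.} The state \eqref{asy} fills the whole width of the wedge and moves up at a constant speed. No free wave of the same energy travels in these directions.

\begin{theorem}\label{T2}
For almost every $s>s_0$ there is a Borel set $\mathcal K\subset J$ of positive Lebesgue measure with the following properties.

\noindent i) For every $V$ and $E\in\mathcal K$, each polynomially bounded solution of $(T+V)u=Eu$ decays faster than any power. The operator $T+V$ has no continuous spectrum in $\mathcal K$, that is, the range of $\1_{\mathcal K}(T+V)$ is spanned by eigenfunctions.

\noindent ii) If $V\ge0$ and $V\ne0$, then $T+tV$ has an eigenvalue in $\mathcal K$ for a set of $t\in\R$ of positive measure.
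\end{theorem}

\noindent{\it Remark.} We do not prove that the channels $W_m$ exhaust the continuous spectrum in $J_n$. Nor do we determine the spectral type on the rest of $J$, or decide whether $\mathcal K$ contains eigenvalues when $V=0$.

\medskip
On the lattice, localization holds on whole intervals and no parameters have to be excluded. Define on $\ell^2(\Z^2)$
\[
(A_0u)(j)=\sum_{m\in\{-1,0,1\}^2}c_m\,u(j+m),\qquad c_{-m}=\overline{c_m}.
\]
Its symbol is $\ve(k)=\sum c_me^{im\cdot k}$. Let $A$ be the compression of $A_0$ to $\ell^2(Q)$, where $Q=\{j_1\ge1,\ j_2\ge1\}$. Then $\sigma(A)=\sigma(A_0)$ is the range of $\ve$. Let $X_1,X_2$ be the position operators and $N=X_1+X_2$. Define the open set
\[
I=\{E\in\sigma(A_0):\ \pa_1\ve(k)\,\pa_2\ve(k)<0\ \text{ whenever }\ \ve(k)=E\}.
\]

\begin{theorem}\label{T3}
i) The spectrum of $A$ in $I$ is dense pure point. If $F\in C_0^\infty(I)$ and $Nu\in\ell^2(Q)$, then
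\begin{equation}\label{dl}
\sup_{t\in\R}\|Ne^{-itA}F(A)u\|<\infty.
\end{equation}
ii) If $\pa_1\ve(k)\,\pa_2\ve(k)>0$ for some $k$, then $\sigma_{ac}(A)$ contains a neighborhood of $\ve(k)$.
\end{theorem}

\begin{corollary}\label{C4}
i) Let $\ve(k)=2\cos(k_1-k_2)+2\tau\cos(k_1+k_2)$ with $0<\tau<1$. This is the anisotropic square lattice cut along its diagonals. Then the spectrum is dense pure point for $|E|<2-2\tau$, while $\sigma_{ac}(A)$ contains the set $2-2\tau\le|E|\le2+2\tau$.

\noindent ii) Consider three hard-core particles $x_1<x_2<x_3$ on $\Z$ with nearest neighbor hopping amplitudes $\tau,1,\tau$, where $0<\tau<1/\sqrt5$, and with no other interaction. For every total quasimomentum, the spectrum is dense pure point for $|E|<2\sqrt{1-\tau^2}-4\tau$.
\end{corollary}

\noindent{\it Remark.} The operator $A$ is a self-adjoint Toeplitz operator in two variables. In one variable, every such operator with a nonconstant symbol is purely absolutely continuous [R].

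\section{Hill operator and the half-solid}

For $E\in J$ put
\[
g(\theta)=\sqrt{E-\lambda(\theta)},\qquad e_\pm(\theta)=e^{\pm ig(\theta)x}\psi_\theta(y),\qquad k_\pm(\theta)=\theta\pm ag(\theta).
\]
Since $E<\alpha_1^+$, the $e_\pm(\theta)$ are all the Bloch waves of $T_0$ with energy $E$. The translation by $(a,1)$ multiplies $e_\pm(\theta)$ by $e^{ik_\pm(\theta)}$.

A number $\rho$ is called Diophantine if $|e^{ij\rho}-1|\ge c|j|^{-C}$ for some $c,C>0$ and all integers $j\neq0$. We use the theorem of Herman and Yoccoz [Y]: a smooth orientation preserving diffeomorphism of $\R/2\pi\Z$ with Diophantine rotation number $\rho$ is smoothly conjugate to the rotation by $\rho$.

\begin{lemma}\label{Lmap}
For $E\in J$ we have $a\max|g'|<1$. Hence $k_\pm$ are increasing diffeomorphisms of $\R$, and
\[
f=k_-^{-1}\circ k_+
\]
defines a smooth diffeomorphism of $\R/2\pi\Z$. The set $\mathcal D$ of those $E\in J$ for which its rotation number $\rho(E)$ is Diophantine has positive measure.
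\end{lemma}

\begin{proof}
The variational principle with the trial function $e^{ity}\psi_\theta$ gives
\begin{equation}\label{var}
\lambda(\theta+t)\le\lambda(\theta)+t\lambda'(\theta)+t^2.
\end{equation}
Taking $t=-\lambda'/2$ we get $\lambda'^2\le4|\sigma_1|$. Since $g^2>a^2|\sigma_1|$, we obtain $|g'|=|\lambda'|/2g<1/a$.

The definition of $f$ reads $f(\theta)-\theta=ag(\theta)+ag(f(\theta))$. If $E=E(\vt)$, then $g(\vt)=\xi$ and $g'(\vt)=-\nu$. Therefore
\begin{equation}\label{fix}
f(\vt)=\vt+2\pi n,\qquad f'(\vt)=\kappa,
\end{equation}
and $\rho=2\pi n$ on $J_n$. For $E>\xi^2+\alpha_1^-$ we have $g>\xi$, so $\rho>2\pi n$. Thus the continuous function $\rho$ is not constant, and $\rho(\mathcal D)$ has positive measure.

We conclude by an argument of Herman [He]. Let $E_0\in\mathcal D$. In the coordinate which linearizes $f$ at $E_0$, the map at energy $E$ differs from the rotation by $O(|E-E_0|)$. Hence $|\rho(E)-\rho(E_0)|\le C(E_0)|E-E_0|$. A function with this property at each point of a null set maps that set to a null set. So $\mathcal D$ is not null.
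\end{proof}

We use the coordinates $(\ell,y)$ with $\ell=x-ay$. The fiber $T_+(k)$ acts on functions satisfying $u(\ell,y+1)=e^{ik}u(\ell,y)$, with norms taken over $\R\times(0,1)$. Let $L^2_\delta$ and $H^2_\delta$ be the corresponding spaces with the weight $e^{\delta|\ell|}$. When we speak of smoothness in $k$, we first remove the factor $e^{iky}$. Fix a smooth function $\chi(\ell)$ equal to $1$ for $\ell\le-2$ and to $0$ for $\ell\ge-1$. For given $k$, the symbols $e_\pm$ stand for $e_\pm(k_\pm^{-1}(k))$.

\begin{lemma}\label{Lhalf}
Let $E\in J$ and $s>s_0$. Let $\delta>0$ be small enough, locally uniformly in $(E,s)$.

\noindent i) $E$ is not an eigenvalue of $T_+(k)$.

\noindent ii) The map
\[
M(k):\C\oplus H^2_\delta\to L^2_\delta,\qquad M(k)(c,w)=(T_+-E)(c\chi e_-+w),
\]
is an isomorphism which depends smoothly on $(k,E,s)$.

\noindent iii) For $k=k_+(\theta)$, the equation $T_+\Psi=E\Psi$ has a unique solution of the form
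\begin{equation}\label{Psi}
\Psi(\theta)=\chi\big(e_+(\theta)+r(\theta)e_-(f(\theta))\big)+w(\theta),\qquad w(\theta)\in H^2_\delta.
\end{equation}
Here $r$ and $w$ are smooth in $(\theta,E,s)$, and
\begin{equation}\label{r}
r=\Big(\frac{f'\,g}{g\circ f}\Big)^{1/2}e^{i\beta},
\end{equation}
where $\beta$ is real, smooth, $2\pi$-periodic in $\theta$, and $\pa_s\beta<0$.
\end{lemma}

\begin{proof}
i) Let $u\in H^2$ be a solution. Multiply the equation by $\pa_\ell\bar u$, integrate and take the real part. This gives $\int_0^1(s-p(y))|u(0,y)|^2dy=0$, so $u=0$ on the face. Since $s>E$, it follows that $u=0$ for $\ell>0$. By unique continuation, $u=0$.

ii) The coefficients do not depend on $\ell$ on either side of the face. Replace $-i\pa_\ell$ by $\mu$. For $\ell>0$ the resulting operator on the circle is invertible for all real $\mu$. For $\ell<0$ it is $\mu^2-E$ plus the fiber of $H$ with quasimomentum $k-a\mu$. For real $\mu$ it fails to be invertible exactly when $\mu^2+\lambda(k-a\mu)=E$. By Lemma \ref{Lmap} this equation has exactly two roots, which correspond to $e_\pm$. Its $\mu$-derivatives at these roots are $\pm j_\pm$, where $j_\pm=2gk_\pm'>0$. Thus the inverse has two simple poles and, for small $\delta$, no other poles in $|\Im\mu|\le\delta$.

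Now we use two standard facts about elliptic operators on a cylinder [KoM], [NP]. They follow from the Fourier transform in $\ell$ along $\Im\mu=\pm\delta$ and the residue theorem. First, $T_+(k)-E:H^2_\delta\to L^2_\delta$ is Fredholm. Second, every solution of the homogeneous equation in $L^2_{-\delta}$ has the form
\begin{equation}\label{form}
u=\chi(c_+e_++c_-e_-)+w,\qquad w\in H^2_\delta.
\end{equation}
For any two functions $u,\tilde u$ of the form \eqref{form}, Green's formula gives
\begin{equation}\label{green}
\langle(T_+-E)u,\tilde u\rangle-\langle u,(T_+-E)\tilde u\rangle
=i\big(j_+c_+\overline{\tilde c_+}-j_-c_-\overline{\tilde c_-}\big).
\end{equation}
In particular, a solution with $c_+=0$ or $c_-=0$ has $c_+=c_-=0$, and it vanishes by i). So $M(k)$ is injective.

Its range is closed. A vector $\tilde u\in L^2_{-\delta}$ annihilating the range is a solution, and \eqref{green} with $u=\chi e_-$ gives $\tilde c_-=0$. Hence $\tilde u=0$, and $M(k)$ is onto. It is smooth in the parameters because $(T_+-E)\chi e_-=[T_+,\chi]e_-$ has compact support in $\ell$.

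iii) Put $(r,w)=-M(k)^{-1}[T_+,\chi]e_+$. By \eqref{green}, $|r|^2=j_+(\theta)/j_-(f(\theta))$. This is the modulus in \eqref{r}, since $f'=k_+'/(k_-'\circ f)$.

We have $\overline{e_\pm(\theta)}=e_\mp(-\theta)$. Taking the complex conjugate of \eqref{Psi} and using uniqueness, we get $r(-f(\theta))\overline{r(\theta)}=1$. The map $\theta\mapsto-f(\theta)$ reverses orientation. So the winding number of $r$ equals its own negative, and $\beta$ is periodic.

Finally, $(T_+-E)\pa_s\Psi=-\1_{\ell>0}\Psi$. Formula \eqref{green} with $u=\pa_s\Psi$ and $\tilde u=\Psi$ yields $j_+\pa_s\beta=-\int_{\ell>0}|\Psi|^2$. This is negative by unique continuation.
\end{proof}

By interior elliptic estimates, $e^{-iky}w$, its gradient and their derivatives in the parameters are $O(e^{-\delta|\ell|})$ pointwise. In the same way, the pointwise bounds for solutions obtained below extend to their gradients and local $H^2$ norms. The constant $\delta>0$ may decrease from line to line.

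We fix two more smooth cutoffs. Let $\zeta(x)=1$ for $x\ge1$ and $\zeta(x)+\zeta(-x)=1$. Let $\eta(y)=0$ for $y\le y_0$ and $\eta(y)=1$ for $y\ge y_0+1$. Here $y_0\ge3+3/a$ is so large that $V=0$ for $y\ge y_0$. In the region
\[
\Sigma=\{x\ge-1,\ y\ge y_0\}
\]
the operators $T+V$ and $T_+$ coincide.

\section{Scattering channels}

\begin{proof}[Proof of Theorem \ref{T1}]
i) The range of $\1_J(T_0)$ has a dense subset of vectors $\iint b(\mu,\theta)e^{i\mu x}\psi_\theta(y)\,d\mu\,d\theta$, where $b$ is smooth and supported in $\{\mu^2+\lambda(\theta)\in J\}$. By Lemma \ref{Lmap}, the group velocity $(2\mu,\lambda'(\theta))$ lies outside $\pm\overline\Omega$ on this set. Integration by parts shows that the evolution of such a vector is $O((|t|+y)^{-C})$ in $\Omega$ for every $C$. The other two assertions follow from $s>\alpha_1^+$ and Lemma \ref{Lhalf}.

We prove ii) and iii) together. Let $\vt$ run through a compact subset of $\Theta$, and take $E=E(\vt)$ in the objects of Section 3.

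\smallskip
{\it Step 1. Oscillatory integrals.} We write $S^\mu$ for any function $e^{i\vt y}u_1(\vt,x,y)$ such that
\[
|\pa_\vt^ju_1|+|\pa_\vt^j\nabla u_1|\le C_j\,y^{-\mu}(\log y)^j,\qquad j\ge0,\ \ y\ge y_0.
\]
Let $z(\vt)$ be smooth with constant real part $\mu>0$. Let $\omega(\tau,\vt)$ be smooth and compactly supported in $\tau$. Put $\Gamma_z=\Gamma(z)e^{i\pi z/2}$. Then for $|x|\le ay$
\begin{equation}\label{osc}
\int_0^\infty\tau^{z-1}\omega(\tau,\vt)\,e_\pm(\vt+\tau)\,d\tau
=\frac{\Gamma_z\,\omega(0,\vt)\,e_\pm(\vt)}{(y\mp\nu x)^z}+S^{\mu+1}.
\end{equation}
Indeed, the phase of $e_\pm(\vt+\tau)$ is $\vt y\pm\xi x+y\tau'$, where
\[
\tau'=\tau\pm\frac xy\big(g(\vt+\tau)-\xi\big).
\]
By Lemma \ref{Lmap}, $\tau\mapsto\tau'$ is a diffeomorphism, uniformly in $\vt$ and $x/y$. Its derivative at zero is $1\mp\nu x/y$. In the variable $\tau'$ we have the Fourier transform of $(\tau')_+^{z-1}$ times a smooth compactly supported function. Formula \eqref{osc} is its classical expansion. Derivatives in $\vt$ only change the smooth factor or insert powers of $\log\tau'$.

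\smallskip
{\it Step 2. Approximate eigenfunctions.} By \eqref{fix} and \eqref{r}, $|r(\vt)|=\kappa^{1/2}$. Hence the numbers
\begin{equation}\label{z}
z_m(\vt)=\frac12+i\,\frac{\beta(\vt)+2\pi m}{\log\kappa},\qquad m\in\Z,
\end{equation}
satisfy $\kappa^{z_m}=r(\vt)$. Let $z=z_m$. Take $\omega\in C_0^\infty(-1,1)$ with $\omega(0)=1$, and put
\[
U=\int_0^\infty\tau^{z-1}\omega(\tau)\Psi(\vt+\tau)\,d\tau.
\]
Then $T_+U=EU$.

In the reflected term of \eqref{Psi} we use $f(\vt+\tau)-f(\vt)$ as the new variable of integration. This term becomes the integral \eqref{osc} for $e_-$, with an amplitude whose value at zero is $r(\vt)\kappa^{-z}=1$. The term containing $w$ is treated as in Step 1, with $x/y$ replaced by $a$ in the phase. Thus in $\Sigma$
\begin{equation}\label{U}
U=\chi(\ell)\big(U_0+S^{3/2}\big)+e^{-\delta\langle\ell\rangle}S^{1/2},\qquad
U_0=\Gamma_z\,\psi_\vt(y)\sum_\pm\frac{e^{\pm i\xi x}}{(y\mp\nu x)^z},
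\end{equation}
where $\langle\ell\rangle=(1+\ell^2)^{1/2}$. The function $U_0$ is even in $x$. Define
\[
u_\vt(x,y)=\frac1{\Gamma_z}\Big(\frac{\nu}{4\pi|\log\kappa|}\Big)^{1/2}\eta(y)\big[\zeta(x)U(x,y)+\zeta(-x)U(-x,y)\big].
\]
The error $F_\vt=(T+V-E)u_\vt$ consists of two terms. The commutator with $\eta$ is supported in $y_0\le y\le y_0+1$, is smooth in $\vt$ and decays exponentially in $x$. The commutator with $\zeta$ is supported in $|x|\le1$ and acts on $U(x,y)-U(-x,y)$. By \eqref{U} this difference is $S^{3/2}$ there.

\smallskip
{\it Step 3. Wave operators.} For $b\in C_0^\infty(\Theta)$ put
\[
\Phi(t)=\int b(\vt)e^{-itE(\vt)}u_\vt\,d\vt.
\]
The phase $\vt y-tE(\vt)$ has derivative $y-t\lambda'(\vt)$. Let $t$ be large. Outside a region $ct\le y\le Ct$, integration by parts gains every power of $(t+y)^{-1}$. In this region, stationary phase gains $t^{-1/2}$, up to powers of $\log t$.

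The same applies with $F_\vt$ in place of $u_\vt$, and then the relevant part of the strip $|x|\le1$ has area $O(t)$. Hence $\Phi(t)$ lies in the domain of $T$, and
\[
\|(i\pa_t-T-V)\Phi(t)\|\le Ct^{-3/2}(\log t)^C.
\]
By Cook's argument the limit $W_mb=\lim_{t\to+\infty}e^{it(T+V)}\Phi(t)$ exists. Replacing $t$ by $t+t_1$ gives
\begin{equation}\label{inter}
e^{-it_1(T+V)}W_mb=W_m(e^{-it_1E}b).
\end{equation}
The remainders in \eqref{U}, and the replacement of $\chi$ by $\1_\Omega$, contribute $O(t^{-1/2}(\log t)^C)$ to the norm of $\Phi(t)$. Stationary phase applied to $U_0$ gives \eqref{asy}.

\smallskip
{\it Step 4. Orthogonality.} We compute the scalar product of two functions \eqref{asy}, with indices $m,m'$ and amplitudes $b,\tilde b$. Integrate first in $x$. The terms containing $e^{\pm2i\xi x}$ give $O(1/y)$ and disappear in the limit. Since $z_m+\overline{z_{m'}}=1+2\pi i(m-m')/\log\kappa$, the other two terms give
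\[
\sum_\pm\int_{-ay}^{ay}\frac{dx}{(y\mp\nu x)^{z_m+\overline{z_{m'}}}}=\frac{2|\log\kappa|}\nu\,\delta_{mm'}.
\]
In the $y$-integral we have $dy=t|\lambda''|\,d\vt$, and the periodic factor $|\psi_\vt(y)|^2$ averages to $1$. Therefore
$\langle W_mb,W_{m'}\tilde b\rangle=\delta_{mm'}\langle b,\tilde b\rangle$.

The function $\lambda''$ has finitely many zeros in $(0,\pi)$. They divide it into intervals $\Theta$ with disjoint energy ranges. By \eqref{inter} the corresponding ranges of the $W_m$ are orthogonal. So the $W_m$ extend to $L^2(0,\pi)$ and have the stated properties.
\end{proof}

\section{Localization}

The next lemma reduces the behavior of solutions at infinity to an equation on the circle.

\begin{lemma}\label{Lred}
Let $E\in J$ and $s>s_0$. Suppose that every distribution $c$ on $\R/2\pi\Z$ which satisfies
\begin{equation}\label{law}
\pm f'\cdot(c\circ f)-rc\in C^\infty
\end{equation}
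for one of the two signs is smooth. Then every polynomially bounded solution of $(T+V)u=Eu$ decays faster than any power.
\end{lemma}

\begin{proof}
Write $X=(x,y)$. Since $u=(-\Delta+s-E)^{-1}(s-q-V)u$, we have
\begin{equation}\label{out}
|u(X)|\le C(1+|X|)^Ce^{-\delta\operatorname{dist}(X,\Omega)}.
\end{equation}
So we may replace $u$ by $\eta u$, and then by its even or odd part in $x$. After this, $u=0$ for $y\le y_0$, $u(-x,y)=\pm u(x,y)$, the bound \eqref{out} holds, and $F=(T-E)u=O(e^{-\delta|X|})$.

\smallskip
{\it Step 1. The interior of the wedge.} Put $u_1=\chi(x-ay)\chi(-x-ay)u$ and $F_1=(T_0-E)u_1$. Then $F_1$ is the sum of a term $O(e^{-\delta|X|})$ and a polynomially bounded term supported in $-2\le|x|-ay\le-1$.

Let $P$ be the spectral projection of $H$ onto the first band. The operator $e^{itg}P$ has the kernel
\[
\frac1{2\pi}\int_0^{2\pi}e^{itg(\theta)}\psi_\theta(y)\psi_{-\theta}(y')\,d\theta.
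\]
Choose $v$ with $\max|g'|<v<1/a$. Shifting the contour to $\Im\theta=\pm\delta$, we see that this kernel and that of $g^{-1}e^{itg}P$ are bounded by
\begin{equation}\label{speed}
Ce^{-\delta(|y-y'|-v|t|)},\qquad t\in\R,
\end{equation}
for all small $\delta\ge0$.

Let $B=PB$ be the solution of $(T_0-E)B=0$ with the same Cauchy data on $x=0$ as $Pu_1$. It is polynomially bounded and has the form
\[
B=\int_0^{2\pi}\big(c_+(\theta)e_+(\theta)+c_-(\theta)e_-(\theta)\big)\,d\theta,
\]
where $c_\pm$ are periodic distributions. By parity, $c_-=\pm c_+$. Duhamel's formula gives
\[
Pu_1(x)-B(x)=-\int_0^x\frac{\sin((x-x')g)}g\,PF_1(x')\,dx'.
\]
Let $(x,y)\in\Sigma$ and $\ell\le0$. A source point near a face, with $x'$ between $0$ and $x$, has $y'=x'/a+O(1)$. Hence $y-y'-v|x-x'|\ge|\ell|/a-C$. The exponentially decaying part of $F_1$ contributes $O(e^{-\delta(y-v|x|)})$, and $y-v|x|\ge(1-av)y$. So \eqref{speed} gives $Pu_1-B=O(y^Ce^{-\delta|\ell|})$.

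For large $\Lambda$ the operator $T_0+\Lambda P-E$ is strictly positive, and the kernel of $P$ decays exponentially. By the Combes--Thomas argument, its inverse decays exponentially off the diagonal. Since
\[
(1-P)u_1=(T_0+\Lambda P-E)^{-1}(1-P)F_1,
\]
this function satisfies the same bound. Together with \eqref{out}, this shows that
\begin{equation}\label{int}
u-\chi B=O(y^Ce^{-\delta|\ell|})\qquad\text{in }\Sigma.
\end{equation}
The Cauchy data of $u_1$ vanish for $y\le y_0$. So \eqref{speed} also gives
\begin{equation}\label{back}
B=O(e^{-\delta|y|})\qquad\text{for }|\ell|\le3,\ y\le0.
\end{equation}

{\it Step 2. The face.} Put $u_2=\zeta\eta\,(u-\chi B)$. Then
\[
G:=(T_+-E)(\chi B+u_2)=(1-\zeta\eta)[T_+,\chi]B+\zeta\eta F+[T_+,\zeta\eta](u-\chi B).
\]
On the support of $\nabla(\zeta\eta)$ we have $|X|\le C(1+|\ell|)$. Therefore \eqref{int} and \eqref{back} give $G=O(e^{-\delta|X|})$.

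Apply the Floquet transform along the face,
\[
\hat G(k)=\frac1{2\pi}\sum_{j\in\Z}e^{-ijk}G(\ell,y+j).
\]
For small $\delta$, the function $\hat G$ is smooth in $k$ with values in $L^2_\delta$. By \eqref{int}, $\hat u_2$ is a distribution in $k$ with values in $H^2_\delta$. The transform of $B$ is $\tilde c_+e_++\tilde c_-e_-$, where $\tilde c_\pm=(c_\pm/k_\pm')\circ k_\pm^{-1}$. Hence
\[
M(k)(\tilde c_-,\hat u_2)=\hat G-\tilde c_+[T_+,\chi]e_+=\hat G+\tilde c_+M(k)(r,w),
\]
with $r,w$ taken at $\theta=k_+^{-1}(k)$. By Lemma \ref{Lhalf}, both $\tilde c_--r\tilde c_+$ and $\hat u_2-\tilde c_+w$ are smooth in $k$.

The first of these statements is \eqref{law} for $c=c_+$. So $c_\pm$ are smooth, and then $\hat u_2$ is smooth as well. It follows that $u_2$ decays faster than any power. So does $B$ in $\Omega$, by integration by parts, since $|y\pm g'x|\ge(1-av)y$ there. This proves the decay of $u$ for $x\ge1$. For $|x|\le1$ we use \eqref{int}, and for $x\le-1$ we use parity.
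\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
i) Let $E\in\mathcal D$ and $\rho=\rho(E)$. Choose a smooth circle diffeomorphism $\phi$ with $f(\phi(\theta))=\phi(\theta+\rho)$. Note that $f$ and $\phi$ do not depend on $s$. Let $\beta_0$ be the mean value of $\beta\circ\phi$. Since $\rho$ is Diophantine, Fourier series give a smooth real periodic function $h$ with
\[
\beta\circ\phi=\beta_0+h(\cdot+\rho)-h.
\]
Let $c$ satisfy \eqref{law}, and put $D=e^{-ih}\sqrt{\phi'}\,(\sqrt g\,c)\circ\phi$. By \eqref{r},
\[
\pm D(\cdot+\rho)-e^{i\beta_0}D\in C^\infty.
\]
Looking at Fourier coefficients, we see that $D$, and hence $c$, is smooth provided that
\begin{equation}\label{dio}
|e^{2ij\rho}-e^{2i\beta_0}|\ge j^{-2}\qquad\text{for all large }|j|.
\end{equation}

By the Borel--Cantelli lemma, \eqref{dio} holds for almost every value of $\beta_0$. By Lemma \ref{Lhalf}, $\beta_0$ is a smooth function of $s$ with $\pa_s\beta_0<0$. So for each $E\in\mathcal D$, condition \eqref{dio} holds for almost every $s>s_0$. The function $\beta_0(E,s)$ is Borel, being the limit of the averages of $\beta$ along the $f$-orbit of $0$. By Fubini's theorem, for almost every $s$ the set
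\[
\mathcal K=\{E\in\mathcal D:\ \eqref{dio}\text{ holds}\}
\]
has full measure in $\mathcal D$. Its measure is positive by Lemma \ref{Lmap}.

The decay of solutions now follows from Lemma \ref{Lred}. For almost every $E$ with respect to any spectral measure of $T+V$, there is a nonzero polynomially bounded solution [S]. So in $\mathcal K$ each spectral measure is carried by the countable set of eigenvalues.

ii) We use spectral averaging in the manner of Kotani [Ko]. Take a unit vector $\varphi$ with $\varphi_1=V^{1/2}\varphi\ne0$. Let $\mu_t$ be the spectral measure of $T+tV$ for $\varphi_1$. For $\Im z>0$, the resolvent $(T+tV-z)^{-1}$ is bounded and analytic in $t$ for $\Im t\le0$. By Poisson's formula, the measure
\[
\mu=\int_\R\mu_t\,\frac{dt}{\pi(1+t^2)}
\]
has the Borel transform $m(z)=\langle R\varphi_1,\varphi_1\rangle$, where $R=(T-iV-z)^{-1}$. We have
\[
\Im m\ge\|V^{1/2}R\varphi_1\|^2\ge|m|^2.
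\]
Thus $m$ is a bounded analytic function which is not identically zero. Its boundary values are nonzero almost everywhere, so $\Im m(E+i0)>0$ almost everywhere. Therefore $\mu(\mathcal K)>0$, and $\mu_t(\mathcal K)>0$ for a set of $t$ of positive measure. By i), for such $t$ there is an eig\-en\-value in $\mathcal K$.
\end{proof}

\section{Lattice crystals}

We extend functions on $Q$ by zero to $\Z^2$. Let $v_1,v_2$ be the convolution operators with symbols $\pa_1\ve,\pa_2\ve$. The angular momentum
\[
L=-i(X_1v_2-X_2v_1)=-i(v_2X_1-v_1X_2)
\]
commutes with $A_0$. Its matrix is
\begin{equation}\label{L}
L(j,j')=(j_1j_2'-j_2j_1')\,A_0(j,j').
\end{equation}
Introduce the two walls $\Gamma_1=\{j_1=0,\ j_2\ge1\}$ and $\Gamma_2=\{j_2=0,\ j_1\ge1\}$.

Classically, a reflection at either wall only changes the sign of the angular momentum. The quantum version of this fact is exact if the walls are counted twice. Below we assume $Nu\in\ell^2(Q)$. The operator $A$ is bounded on this weighted space, so $e^{-itA}$ preserves it.

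\begin{lemma}\label{Lcons}
The form $\mathcal L(u)=\|Lu\|^2_{\ell^2(Q)}+2\|Lu\|^2_{\ell^2(\Gamma_1\cup\Gamma_2)}$ satisfies $\mathcal L(e^{-itA}u)=\mathcal L(u)$ for all $t$.
\end{lemma}

\begin{proof}
By \eqref{L}, $Lu$ vanishes at the origin. Write $w=Lu=w_0+w_1+w_2$, with the terms supported in $Q,\Gamma_1,\Gamma_2$. Write also $A_0u=Au+b_0+b_1+b_2$, with $b_0,b_1,b_2$ supported at the origin, in $\Gamma_1$ and in $\Gamma_2$. Formula \eqref{L} gives
\begin{equation}\label{bd}
w_1=-X_2b_1,\qquad w_2=X_1b_2,
\end{equation}
and then $Lb_0=0$, $Lb_1=-X_1A_0w_1$ and $Lb_2=-X_2A_0w_2$. Since $L$ commutes with $A_0$,
\[
LAu=A_0w_0+(1+X_1)A_0w_1+(1+X_2)A_0w_2.
\]
For $l=1,2$, the factor $1+X_l$ equals $1$ on $\Gamma_l$. It equals $2$ at all other points of $Q\cup\Gamma_1\cup\Gamma_2$ where $A_0w_l\neq0$. Put $a_{lm}=\langle A_0w_l,w_m\rangle$. Then
\begin{align*}
&\langle LAu,w_0\rangle+2\langle LAu,w_1+w_2\rangle\\
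&\qquad=a_{00}+2(a_{11}+a_{22})+2(a_{01}+a_{10}+a_{02}+a_{20})+4(a_{12}+a_{21}).
\end{align*}
This number is real, and the time derivative of $\mathcal L(e^{-itA}u)$ at $t=0$ is twice its imaginary part. The same argument applies at every $t$.
\end{proof}

\begin{lemma}\label{Lcoer}
For each $E\in I$ there is a constant $C$ such that
\[
\|Nu\|\le C\big(\|Lu\|+\|N(A-E)u\|+\|u\|\big).
\]
\end{lemma}

\begin{proof}
On the level set $\ve=E$ we have $v_1v_2<0$. Hence for large $\Lambda$ the trigonometric polynomials
\[
\mu_1=(v_2-v_1)v_2+\Lambda(\ve-E)^2,\qquad \mu_2=(v_1-v_2)v_1+\Lambda(\ve-E)^2
\]
are bounded below by some $c>0$. The corresponding operators satisfy
\begin{equation}\label{id}
\mu_1X_1+\mu_2X_2=i(v_2-v_1)L+\Lambda(A_0-E)^2N.
\end{equation}
Let $l=1,2$, and let $j,j'\in Q$ be at a bounded distance from each other. Then
\begin{align*}
0&\le N(j)j_l'+j_lN(j')-2\sqrt{j_lN(j)\,j_l'N(j')}\\
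&\le|N(j)j_l'-j_lN(j')|\le CN(j).
\end{align*}
Comparing matrix elements, we obtain
\begin{align*}
\Re\langle\mu_lX_lu,Nu\rangle&\ge\big\langle\mu_l\sqrt{X_lN}\,u,\sqrt{X_lN}\,u\big\rangle-C\|u\|\|Nu\|\\
&\ge c\langle X_lu,Nu\rangle-C\|u\|\|Nu\|.
\end{align*}
Sum over $l$, and use \eqref{id} and the boundedness of $[A_0,N]$. This gives
\[
\|Nu\|\le C\big(\|Lu\|+\|N(A_0-E)u\|+\|u\|\big).
\]
Finally, $N(A_0-E)u=N(A-E)u-w_1+w_2$ by \eqref{bd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
i) Since $[N,A]$ is bounded, $\|[N,e^{itA}]\|\le C|t|$. So $[N,F(A)]$ is bounded for every $F\in C_0^\infty(\R)$.

Fix $E\in I$ and a small $\delta>0$. By a partition of unity it suffices to prove \eqref{dl} for $F$ supported within $\delta/2$ of $E$. Choose $F_1\in C_0^\infty(\R)$ with $|F_1|\le\delta$ and $F_1(E')=E'-E$ on the support of $F$. For $u_t=e^{-itA}F(A)u$ we have
\[
\|N(A-E)u_t\|=\|NF_1(A)u_t\|\le\delta\|Nu_t\|+C_\delta\|u_t\|.
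\]
For small $\delta$, Lemmas \ref{Lcoer} and \ref{Lcons} give
\[
\|Nu_t\|\le C\big(\mathcal L(u_t)^{1/2}+\|u_t\|\big)=C\big(\mathcal L(u_0)^{1/2}+\|u_0\|\big).
\]
This is \eqref{dl}. It shows that the orbit of $F(A)u$ is precompact, so this vector lies in the pure point subspace. Such vectors are dense in the range of $\1_I(A)$. The eigenvalues are dense in $I$ because $I\subset\sigma(A)$.

ii) Near $k$, one of the vectors $\pm\nabla\ve$ lies in the open quadrant. Let the Fourier transform of $\varphi$ be smooth and supported near $k$. For the corresponding sign of $t$, the state $e^{-itA_0}\varphi$ stays in $Q$, away from the walls, up to errors which decay faster than any power of $|t|$. By Cook's argument, $\lim e^{itA}\1_Qe^{-itA_0}\varphi$ exists. It defines an isometry which intertwines $A_0$ and $A$ on such states.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
i) Put $\alpha=k_1-k_2$ and $\alpha'=k_1+k_2$. Then
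\[
\pa_1\ve\,\pa_2\ve=4(\tau^2\sin^2\alpha'-\sin^2\alpha).
\]
On the level set $\ve=E$ we have
\[
\sin^2\alpha-\tau^2\sin^2\alpha'=1-\tau^2-\tfrac E2\big(\tfrac E2-2\tau\cos\alpha'\big)\ge1-\big(\tfrac{|E|}2+\tau\big)^2.
\]
This is positive for $|E|<2-2\tau$. For $2-2\tau<|E|<2+2\tau$, the level set contains a point with $\sin\alpha=0$ and $\sin\alpha'\ne0$. Now apply Theorem \ref{T3}.

ii) A state with total quasimomentum $K$ has the form $e^{iKx_2}u(x_2-x_1,x_3-x_2)$ with $u\in\ell^2(Q)$. On such states the Hamiltonian acts as $A$, with
\[
\ve=2\tau\cos k_1+2\tau\cos k_2+2\cos\alpha,\qquad \alpha=k_1-k_2+K.
\]
If $|E|<2\sqrt{1-\tau^2}-4\tau$, then $E\in\sigma(A_0)$, and $|\sin\alpha|>\tau$ on the level set. Hence
\[
\pa_1\ve=-2\sin\alpha-2\tau\sin k_1\qquad\text{and}\qquad\pa_2\ve=2\sin\alpha-2\tau\sin k_2
\]
have opposite signs there. So $E\in I$, and Theorem \ref{T3} applies.
\end{proof}

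\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[CL] Colin de Verdi\`ere Y., Li Z.: Internal waves in 2D domains with ergodic classical dynamics. Probab. Math. Phys. 5 (2024).

[CS] Colin de Verdi\`ere Y., Saint-Raymond L.: Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0. Comm. Pure Appl. Math. 73 (2020), 421--462.

[DS] Davies E., Simon B.: Scattering theory for systems with different spatial asymptotics on the left and right. Commun. Math. Phys. 63 (1978), 277--301.

[DWZ] Dyatlov S., Wang J., Zworski M.: Mathematics of internal waves in a two-dimensional aquarium. Anal. PDE 18 (2025).

[F] Filonov N.: Absolute continuity of the spectrum of two-dimensional Schr\"odinger operator with partially periodic coefficients. St. Petersburg Math. J. 29 (2018), 383--398.

[FIM] Fayolle G., Iasnogorodski R., Malyshev V.: Random Walks in the Quarter-Plane. Springer, 1999.

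[FK] Filonov N., Klopp F.: Absolute continuity of the spectrum of a Schr\"odinger operator with a potential which is periodic in some directions and decays in others. Doc. Math. 9 (2004), 107--121.

[He] Herman M.: Mesure de Lebesgue et nombre de rotation. Lecture Notes in Math. 597, Springer, 1977, 271--293.

[HR] Hoang V., Radosz M.: Absence of bound states for waveguides in 2D periodic structures. J. Math. Phys. 55 (2014), 033506.

[K] Korotyaev E.: Schr\"odinger operator with a junction of two 1-dimensional periodic potentials. Asymptot. Anal. 45 (2005), 73--97.

[KM] Korotyaev E., M{\o}ller J. S.: Schr\"odinger operators periodic in octants. arXiv:1712.08893.

[Ko] Kotani S.: Lyapunov exponents and spectra for one-dimensional random Schr\"odinger operators. Contemp. Math. 50 (1986), 277--286.

[KoM] Kozlov V., Maz'ya V.: Differential Equations with Operator Coefficients. Springer, 1999.

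[ML] Maas L., Lam F.-P.: Geometric focusing of internal waves. J. Fluid Mech. 300 (1995), 1--41.

[N] Notomi M.: Theory of light propagation in strongly modulated photonic crystals. Phys. Rev. B 62 (2000), 10696--10705.

[NP] Nazarov S., Plamenevsky B.: Elliptic Problems in Domains with Piecewise Smooth Boundaries. De Gruyter, 1994.

[R] Rosenblum M.: The absolute continuity of Toeplitz's matrices. Pacific J. Math. 10 (1960), 987--996.

[S] Simon B.: Schr\"odinger semigroups. Bull. Amer. Math. Soc. 7 (1982), 447--526.

[Ta] Tamm I.: \"Uber eine m\"ogliche Art der Elektronenbindung an Kristalloberfl\"achen. Phys. Z. Sowjetunion 1 (1932), 733--746.

[Y] Yoccoz J.-C.: Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne. Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 333--359.

\endgroup
\end{document}
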